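\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{convention}[equation]{Convention}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bbpi}{\boldsymbol{\pi}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
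\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\kf}{{k^\flat}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{On the refined ramification filtrations in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a complete discrete valuation field with an arbitrary residue field of characteristic $p>0$. We prove that Saito's refined Swan conductors and characteristic forms of a Galois representation of $k$ are computed by the refined radii of a solvable $p$-adic differential module. Xiao proved this for refined Swan conductors when $k$ has characteristic $p$ and comes from a smooth variety. In mixed characteristic, the breaks are transformed by an explicit function $\psi$ and the forms by an explicit additive polynomial. We also show that no such construction can preserve the breaks, and that $\psi$ has the least possible order of growth.
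\end{abstract}

\tableofcontents

\section*{Introduction}

Let $k$ be a complete discrete valuation field whose residue field $\kappa$ has characteristic $p>0$. K.~Kato \cite{kato} attached to every wildly ramified character of $G_k$ a differential form, its refined Swan conductor. A.~Abbes and T.~Saito \cite{AS1,AS2} defined a log and a nonlog ramification filtration $\Fil^rG_k$ on the whole Galois group. For each of them, Saito constructed an injective homomorphism
\[
\ch:\Hom(\Fil^rG_k/\Fil^{r+}G_k,\Fp)\longrightarrow \Omega_k\otimes \pi^{-r}\bar\kappa ,
\]
where $\pi$ is a uniformizer and $\Omega_k$ is the log or nonlog cotangent space of $\calO_k$. It is called the \emph{refined Swan conductor} in the log case \cite{saito-wild,saito-III} and the \emph{characteristic form} in the nonlog case \cite{saito-graded}.

When $k$ has characteristic $p$, a representation $\rho$ of $G_k$ with finite image also gives a $p$-adic differential module $\calE_\rho$ over an annulus. K.~Kedlaya \cite{kedlaya} defined breaks by means of its radii of convergence, and L.~Xiao \cite{xiao1} identified them with those of Abbes and Saito. In \cite{xiao}, Xiao extracted refined Swan and Artin conductors from $\calE_\rho$. His main result \cite[Theorem~3.4.1]{xiao} is that the refined Swan conductors agree with Saito's, provided that $k$ is the local field of a divisor on a smooth variety over a perfect field. For characters, see also \cite{CP}.

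Less is known in mixed characteristic. Xiao \cite{xiao2} used differential modules coming from non-Galois covers to study the breaks. S.~Hattori \cite{hattori} and S.~Ohkubo \cite{ohkubo} compared the filtration of a field of norms with the filtrations at the high levels of the corresponding tower. These results concern the breaks rather than Saito's forms.

In this paper we prove the comparison theorem for every $k$, in both the log and the nonlog case. Let $e\le\infty$ be the valuation of $p$. Let $z_j$ $(j\in J)$ lift a $p$-basis of $\kappa$, and put $z_0=\pi$ in the log case and $z_0=1+\pi$ in the nonlog case. If $k$ has characteristic $0$, adjoining all $p$-power roots of the $z_j$ and tilting gives an embedding $G_\kf\subset G_k$, where $\kf=\kappa((T))$. Hence $\rho$ again has a differential module $\calE_\rho$. Put
\[
\psi(r)=\max_{a\ge0}\,p^a(r-ae),\qquad
\Psi\Big(\sum_j y_j\dlog z_j\Big)=\sum_j\Big(\sum_{a\ge0}(p^ay_j)^{p^a}\Big)\dlog Z_j ,
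\]
where the $Z_j$ are the corresponding coordinates of $\kf$. In characteristic $p$ both maps are the identity. We write $\widetilde\calE_\rho$ for the module obtained in the same way after a generic change of coordinates.

\begin{maintheorem}[Theorem~\ref{T:main}]
Let $\rho$ be a wildly ramified representation of $G_k$ with finite image and pure break $r$. Then $\widetilde\calE_\rho$ has pure break $\psi(r)$. Its refined conductors are the forms $\Psi(\ch\chi)$, computed in the generic coordinates, where $\chi$ runs through the characters of $\Fil^rG_k$ occurring in $\rho$. These forms determine the $\ch\chi$. The same holds for $\calE_\rho$ unless $r=e(a+\frac1{p-1})$ for an integer $a\ge1$.
\end{maintheorem}

In characteristic $p$, this removes the geometric hypothesis from Xiao's theorem and identifies his refined Artin conductors with the characteristic forms. In mixed characteristic, the main step is a formula for the behavior of Saito's homomorphisms under tilting (Theorem~\ref{T:tilting}). For perfect $\kappa$, the part of that theorem concerning the filtrations belongs to the theory of fields of norms \cite{wintenberger}.

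One would like to have Xiao's statement in mixed characteristic with no transformation at all. This is impossible. Any construction of solvable modules which respects tensor products and detects wild ramification must increase some arbitrarily large breaks $r$ to at least a constant multiple of $\psi(r)$. For $k=\QQ_p$ with $p$ odd, the constant can be taken to be $1$ (Proposition~\ref{P:optimal}).

The idea of the proof is as follows. A finite Galois extension of $\kf$ lifts to a Galois cover of an annulus. Taylor expansion at a point $x$ of the annulus turns it into a cover of a polydisc. We show that the monodromy group and the Artin--Schreier equations of this cover do not depend on $x$ when $x$ is near the boundary. We then use three kinds of points:
\begin{itemize}
\item[(a)] the point of characteristic $p$, where the cover computes Saito's forms for $\kf$;
\item[(b)] the Gauss points, where it computes the refined radii of $\calE_\rho$;
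\item[(c)] the points $Z_j=z_j^{1/p^n}$, where it is a piece of an Abbes--Saito space for $k$ itself.
\end{itemize}
In (c), the polydisc is related to that of Abbes and Saito by the $p^n$-th power map. This is the source of $\psi$ and $\Psi$.

Several ingredients come from earlier work. The thickening spaces are those of \cite{AS2}, \cite[Lemma~1.1]{saito-III} and \cite{xiao1}. The lifting of their components to characteristic $0$ and the use of Dwork isocrystals follow \cite{xiao1,xiao}. Evaluation at the points in (c) is familiar from the theory of $(\varphi,\Gamma)$-modules \cite{CC,ohkubo}, and generic coordinates are used in \cite{borger,xiao1}.

\subsection*{Plan of the paper}

Section~\ref{S:1} recalls the two definitions of refined conductors. Section~\ref{S:2} studies the covers of polydiscs; its main result is Proposition~\ref{P:key}. As a by-product, Corollary~\ref{C:thick} extends Saito's homomorphism from the graded quotient to the whole group $\Fil^r$.

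In Section~\ref{S:3} we treat the Gauss points in Subsection~\ref{S:dwork} and the points of type (c) in Subsections~\ref{S:tower} and~\ref{S:tilting}. The comparison theorem is proved in Subsection~\ref{S:comparison}. Section~\ref{S:4} proves the optimality of $\psi$.

\section{Refined conductors}\label{S:1}

This section fixes the notation and states the results of Abbes, Saito and Xiao that we use.

\subsection{Setup}

\begin{notation}
Let $k$, $\kappa$ and $\pi$ be as in the introduction. Normalize the valuation by $v(\pi)=1$ and put $e=v(p)$. Let $C$ be the completed algebraic closure of $k$, with residue field $\bar\kappa$. Put $\gr^aC=\{v\ge a\}/\{v>a\}$. These groups form a graded ring $\gr\,C$ of characteristic $p$, in which homogeneous elements have unique $p$-th roots.

On a reduced affinoid, $v$ denotes the spectral valuation. For functions or constants, $f\equiv g$ means $v(f-g)>0$.
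\end{notation}

\begin{convention}
We treat two cases simultaneously.
\begin{itemize}
\item In the \emph{log case}, $\Fil^r$ is the log filtration, $r_0=0$, $z_0=\pi$ and $\Omega_k=\Omega^1_{\calO_k}(\log)\otimes\bar\kappa$.
\item In the \emph{nonlog case}, $\Fil^r$ is the nonlog filtration, $r_0=1$, $z_0=1+\pi$ and $\Omega_k=H_1(L_{\bar\kappa/\calO_k})$.
\end{itemize}
In the nonlog case, $\Omega_k=\Omega^1_{\calO_k}\otimes\bar\kappa$ unless $e=1$, and we write $d$ for the map $\tilde d$ of \cite[\S1.1]{saito-graded}. It satisfies the Leibniz rule, and $d(u+u')=du+du'$ if $u'$ lies in the maximal ideal.

Fix lifts $z_j\in\calO_k$ $(j\in J)$ of a $p$-basis of $\kappa$, and put $J^+=J\cup\{0\}$. We call $(z_j)_{j\in J^+}$ the \emph{coordinates} of $k$. The forms $\dlog z_j$ are a basis of $\Omega_k$.

Indices $r$ and $b$ are rational numbers greater than $r_0$. The group $\Fil^rG_k$ is pro-$p$, and we put $\Gr^r=\Fil^r/\Fil^{r+}$. On a finite quotient of $G_k$, the filtration is left continuous and its jumps are rational \cite{AS1}.
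\end{convention}

\begin{notation}
Fix $\bbpi$ with $\bbpi^{p-1}=-p$, and let $\zeta$ be the $p$-th root of unity congruent to $1+\bbpi$ modulo $\bbpi^2$. A \emph{representation} has finite image and coefficients in a finite extension $F$ of $\QQ_p(\bbpi)$. The case of finite local monodromy reduces to this one by passing to the completed maximal unramified extension.

If $\rho$ has pure break $r$, its restriction to $\Fil^rG_k$ is a sum of characters $\zeta^\chi$ with $0\ne\chi\in\Hom(\Gr^rG_k,\Fp)$. We denote the multiset of these $\chi$ by $\Xi(\rho)$.
\end{notation}

\subsection{Review of Saito's definition}

\begin{definition}
Let $L\subset C$ be a finite separable extension of $k$. Take an immersion of $\operatorname{Spec}\calO_L$ into a smooth $\calO_k$-scheme in the nonlog case, and an exact immersion into a log smooth $\calO_k$-scheme \cite[Definition~3.1]{ooe} in the log case. The completed local ring $A$ at the closed point, together with $I=\ker(A\to\calO_L)$, is a \emph{presentation} of $L$.

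The \emph{tube} $X^r(A)$ is the affinoid over $C$ cut out in the generic fiber of $\operatorname{Spf}A$ by the conditions $v(f)\ge r$ for $f\in I$. The $k$-embeddings $L\to C$ are points of it. Let $X^{r,\circ}(A)$ be the connected component containing the inclusion.

Define $\Omega_A$ in the same way as $\Omega_k$. There are an injection $\Omega_k\to\Omega_A$ and a map $d:I\to\Omega_A$. If $L\subset L'$ have presentations $A$ and $A'$, then $\calO_L\to\calO_{L'}$ lifts to $A\to A'$, by (log) smoothness.
\end{definition}

\begin{theorem}[Abbes--Saito, Saito]\label{T:saito}
\begin{itemize}
\item[\emph{(a)}] Two embeddings $L\to C$ lie in the same component of $X^r(A)$ if and only if they lie in the same $\Fil^rG_k$-orbit.
\item[\emph{(b)}] The group $\Gr^rG_k$ is abelian and killed by $p$, and there is an injective homomorphism
\[
\ch=\ch_k:\Hom(\Gr^rG_k,\Fp)\to\Omega_k\otimes\gr^{-r}C
\]
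with the following property. Let $L/k$ be Galois with $\Fil^{r+}\Gal(L/k)=1$, and let $\chi$ factor through $\Fil^r\Gal(L/k)$. For a suitable presentation $A$ of $L$, there are a function $t$ on $X^{r,\circ}(A)$, elements $f_i\in I$, and constants $c_i$ with $v(c_i)\ge-r$, such that
\[
t^p-t\equiv\sum c_if_i,\qquad t(\sigma)\equiv\chi(\sigma)\ \ (\sigma\in\Fil^rG_k),\qquad \sum c_i\,df_i=-\ch\chi .
\]
The last equality is in $\Omega_A\otimes\gr^{-r}C$.
\item[\emph{(c)}] If $k'/k$ is an extension of complete discrete valuation fields of ramification index $1$, then $\Fil^rG_{k'}$ maps to $\Fil^rG_k$, compatibly with $\ch$ and $\Omega_k\to\Omega_{k'}$.
\end{itemize}
\end{theorem}

For (a), see \cite{AS1,AS2}. For (b) and (c), see \cite[\S4.3]{saito-graded} in the nonlog case, and \cite{saito-wild,saito-III}, \cite[\S4]{KS} and \cite[\S3]{ooe} in the log case. Both constructions are described for arbitrary residue fields in \cite[\S\S2.2,~3.2]{ooe}.

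Statement (b) is the definition of $\ch$ written in equations. For a minimal immersion, the reduction of $X^{r,\circ}(A)$ is an extension of a vector space by $\Fil^r\Gal(L/k)$. Its pushout by $\chi$ is the Artin--Schreier cover of a linear form, and $t$ lifts the coordinate of that cover. The overall sign of $\ch$ is a matter of convention, and we fix it by (b).

\begin{lemma}\label{L:onto}
Let $G_{k'}\to G_k$ be a continuous homomorphism taking $\Fil^{\psi(r)}G_{k'}$ into $\Fil^rG_k$ for all $r$, where $\psi$ is an increasing function. Let $G$ be a finite quotient of $G_k$. Suppose that, for all $r$, every nonzero character of $\Gr^rG$ is nonzero on $\Fil^{\psi(r)}G_{k'}$. Then $\Fil^{\psi(r)}G_{k'}\to\Fil^rG$ is surjective for all $r$.
\end{lemma}

\begin{proof}
The maps to the $\Fp$-vector spaces $\Gr^rG$ are surjective. Use descending induction on the jumps.
\end{proof}

\begin{notation}\label{N:J0}
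For a finite subset $J_0\subset J$, let $k(J_0)$ be the completion of $k(z_j^{1/p^\infty};j\in J\setminus J_0)$. Its coordinates are the $z_j$ with $j\in J_0^+$, and the other forms $\dlog z_j$ vanish in $\Omega_{k(J_0)}$.

Let $G$ be a finite quotient of $G_k$. For large $J_0$, the forms of all characters of all the $\Gr^rG$ involve only indices in $J_0^+$. By Theorem~\ref{T:saito}(c) and Lemma~\ref{L:onto}, the maps $\Fil^rG_{k(J_0)}\to\Fil^rG$ are then surjective.
\end{notation}

\subsection{Refined differential conductors}

\begin{hypothesis}\label{H:finite}
Unless otherwise specified, we assume from now on that $J=\{1,\dots,m\}$ is finite.
\end{hypothesis}

\begin{notation}
Let $\calO_K$ be a Cohen ring of $\kappa$, with lifts $Z_1,\dots,Z_m$ of the $p$-basis, and let $K$ be its fraction field. Put $S=\calO_K\llbracket T\rrbracket$. Put $Z_0=T$ in the log case and $Z_0=1+T$ in the nonlog case. Let $\kf=\kappa((T))$, with coordinates $Z_j$, and let $C^\flat$ be its completed algebraic closure.

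The ring $S$ is formally \'etale over $\ZZ[Z_0,\dots,Z_m]$ for the topology of its maximal ideal. This gives three unique continuous homomorphisms:
\begin{align*}
x_0&:S\to\calO_k, & Z_j&\mapsto z_j, &&\text{inducing the identity of }\kappa;\\
\varphi&:S\to S, & Z_j&\mapsto Z_j^p, &&\text{lifting the Frobenius};\\
\tau&:S\to S\llbracket\delta_0,\dots,\delta_m\rrbracket, & Z_j&\mapsto Z_j(1+\delta_j), &&\text{lifting the identity}.
\end{align*}
We write $\tau(h)=\sum_\alpha D_\alpha(h)\delta^\alpha$. If $k$ has characteristic $p$, then $x_0$ identifies $\kf$ with $k$.

For $\eta\in(0,1)$, let $R^\eta$ be the ring of series $\sum_{i\in\ZZ}a_iT^i$ with $a_i\in\calO_K$ and $|a_i|\eta^i\to0$ as $i\to-\infty$. The union $R$ of these rings is the integral Robba ring. It is a henselian discrete valuation ring with uniformizer $p$ and residue field $\kf$.
\end{notation}

\begin{construction}
Let $l/\kf$ be a finite Galois extension with group $G$ and ramification index $e'$. Write $\calO_l=S_l/p$, where $S_l$ is the ring of power series in $s$ over a Cohen ring of the residue field of $l$. Lift $\calO_\kf\to\calO_l$ to a homomorphism $\iota:S\to S_l$ with $\iota(T)\in s^{e'}S_l^\times$. It is finite and flat.

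Put $R_l=S_l\otimes_SR$ and $R^\eta_l=S_l\otimes_SR^\eta$. Then $R_l$ is the unramified extension of $R$ with residue field $l$. For $\eta$ near $1$, the ring $R_l^\eta$ is therefore Galois over $R^\eta$ with group $G$. The operators $D_\alpha$ extend to $R^\eta_l$, and $\varphi$ extends to a Frobenius lift on $R_l$.

Let $\rho$ be a representation of $G$ on $V$. Let $K'$ be a compositum of $K$ and $F$, and let $\mathcal R_{K'}$ be its Robba ring. The differential module of $\rho$ is
\[
\calE_\rho=(R_l\otimes_R\mathcal R_{K'}\otimes_FV)^G,\qquad \partial_j=\partial/\partial Z_j .
\]
It is solvable, and its breaks greater than $r_0$ are those of $\rho$ \cite[Theorem~4.4.1]{xiao1}.
\end{construction}

\begin{definition}[Xiao]\label{D:xiao}
Let $\rho$ be a representation of $G_\kf$ with pure break $b$, and let $F_\eta$ be the completion of $K'(T)$ for the $\eta$-Gauss norm, with $\eta$ near $1$. Over a finite tamely ramified extension of $F_\eta$, the module $\calE_\rho$ is a direct sum of modules $M$ on which each $\partial_j$ has a pure radius $R_j$ and a pure refined radius $\theta_j\in\gr\,F_\eta^{\mathrm{alg}}$ \cite[Theorem~1.3.26]{xiao}. One has $\min_jR_j/|Z_j|=\eta^b$.

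Let $M$ contribute the form $\bbpi^{-1}\sum\theta_j\,dZ_j$ with multiplicity $\dim M$, where the sum is over the $j$ attaining this minimum. Via an embedding $\gr\,C^\flat\to\gr\,F_\eta^{\mathrm{alg}}$ over $\kappa[T^{\pm1}]$, these forms make up a multiset
\[
\Theta(\calE_\rho)\subset\Omega_\kf\otimes\gr^{-b}C^\flat
\]
which is independent of $\eta$ \cite[Construction~2.3.3]{xiao}. Its elements are the \emph{refined Swan conductors} in the log case and the \emph{refined Artin conductors} in the nonlog case. If $J$ is infinite, one first restricts $\rho$ to $\kf(J_0)$ for large $J_0$.
\end{definition}

\begin{remark}\label{R:radii}
We need two properties of refined radii, besides their invariance under extension of the constants.
\begin{itemize}
\item[(i)] Consider the module given by $\partial_\Delta\mathbf e=c\,\mathbf e$, with $c$ constant, at the Gauss point $|\Delta|=\lambda$. Its radius is $\min\{|\bbpi/c|,\lambda\}$. If $|\bbpi/c|<\lambda$, its refined radius is the leading term of $c$. This follows from $\partial_\Delta^n\mathbf e=c^n\mathbf e$ and \cite[Definition~1.3.4]{xiao}.
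\item[(ii)] Pull $M$ back along the $\partial_j$-Taylor series in a variable $\Delta$, and let $\lambda<|\partial_j|_{F_\eta}^{-1}$. At the Gauss point $|\Delta|=\lambda$, the radius is $\min\{R_j,\lambda\}$. If $R_j<\lambda$, the refined radius is $\theta_j$ \cite[Corollary~1.4.21]{xiao}.
\end{itemize}
\end{remark}

\section{Covers of polydiscs}\label{S:2}

Throughout this section, $l\subset C^\flat$ is a finite Galois extension of $\kf$ with group $G$. We attach a cover of a polydisc to each point of the annulus, and compare it with the cover in characteristic $p$.

\subsection{Points near the boundary}

\begin{definition}
A \emph{point} of radius $\eta\in(0,1)$ is a local homomorphism $x:S_l\to\calO_{C_x}$ with $|x(T)|=\eta$, where $C_x$ is a complete algebraically closed extension of $\QQ_p$. It extends to $R_l^{\eta'}$ for $\eta'\le\eta$. We write $h(x)$ for $x(h)$, and normalize the valuation $v=v_x$ of $C_x$ by $v_x(T)=1$. The reduction map $R_l\to l\subset C^\flat$ is also regarded as a point, denoted by $\flat$.

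A statement holds \emph{near the boundary} if it holds for $\flat$ and for all points whose radius is sufficiently close to $1$. A quantity depending on $x$ is \emph{bounded} if, near the boundary, its valuation has a lower bound independent of $x$. We write $a\approx a'$ if $a=a'$ at $\flat$ and $v_x(a-a')\to+\infty$ uniformly as $\eta\to1$.
\end{definition}

\begin{lemma}\label{L:values}
Let $h\in R_l$ have reduction $\bar h\in l$. Then $h(x)$ is bounded. If $\bar h=0$, then $h(x)\approx0$. If $\bar h\ne0$, then $v(h(x))=v(\bar h)$ near the boundary.
\end{lemma}

\begin{proof}
Let $\sum a_iT^i\in R^{\eta_0}$ satisfy $|a_i|\eta_0^i\le c$ for all $i$. For $\eta=\eta_0^\lambda$ with $0<\lambda\le1$, we have $|a_i|\eta^i\le c^\lambda$, because $|a_i|\le1$. So the elements of $R$ are bounded, and hence so are those of $R_l$. The second assertion follows because $p\approx0$. For the third, write $h=s^iu+ph'$ with $u\in S_l^\times$ and $h'\in R_l$, and note that $v(s(x))=1/e'$.
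\end{proof}

\begin{notation}\label{N:perf}
Let $h\in l^{1/p^N}$. Choose a lift of $h^{p^N}$ to $R_l$, and let $h(x)$ be a $p^N$-th root of its value at $x$. Since $(a\pm a')^p\approx a^p\pm a'^p$ for bounded $a$ and $a'$, this is well defined up to $\approx$. The map $h\mapsto h(x)$ on the perfection $l^\perf$ is a ring homomorphism up to $\approx$. For each $h\ne0$, we have $v(h(x))=v(h)$ near the boundary.
\end{notation}

\begin{construction}
Let $\mathbb D_x(r)$ be the closed polydisc $\{v_x(\delta_j)\ge r;\ j\in J^+\}$ over $C_x$. Define
\[
\tau_x:S\to\calO(\mathbb D_x(r)),\quad h\mapsto\sum_\alpha(D_\alpha h)(x)\delta^\alpha,
\qquad Y_x(r)=\Sp\big(S_l\otimes_{S,\tau_x}\calO(\mathbb D_x(r))\big).
\]
Since $r>r_0$, the function $\tau_x(T)$ has valuation $1$ at every point. So $\tau_x$ extends to $R^\eta$, and to $R$ if $x=\flat$. Near the boundary, $Y_x(r)\to\mathbb D_x(r)$ is therefore a finite \'etale $G$-torsor. Its fiber over the origin consists of the points $x\circ\sigma$ for $\sigma\in G$. Let $Y_x^\circ(r)$ be the connected component of $x$.

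An element $h\in R_l$ defines a function on $Y_x(r)$, whose Taylor series at $x$ is $\sum(D_\alpha h)(x)\delta^\alpha$. The $C_x$-points of $Y_x(r)$ are again points of radius $\eta$, or isometric embeddings of $l$ if $x=\flat$. Hence Lemma~\ref{L:values} applies to this function as well.
\end{construction}

\subsection{Thickening spaces}

The next lemma applies in both characteristics. The twist by $\varphi^n$ is what will allow us to study $k$ itself, rather than a high level of the tower.

\begin{lemma}\label{L:thickening}
Take $n=0$ if $k$ has characteristic $p$, and any $n\ge1$ otherwise. View $S_l$ as an $S$-algebra via $\iota\varphi^n$, and $\calO_k\llbracket\delta\rrbracket$ as an $S$-algebra via $x_0\tau$. Put $Q=S_l\otimes_S\calO_k\llbracket\delta\rrbracket$.
\begin{itemize}
\item[\emph{(a)}] The ring $Q/(\delta)$ is the ring of integers of a finite separable extension $L'/k$, and $Q$ is a presentation of $L'$.
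\item[\emph{(b)}] Embed $L'$ in $C$. Suppose that it contains a field $L$ which, together with $\chi$, is as in Theorem~\ref{T:saito}(b). Let $\ch\chi=\sum y_j\dlog z_j$. Then there is a function $t$ on $X^{r,\circ}(Q)$ with $t^p-t\equiv\sum y_j\delta_j$ and $t(\sigma)\equiv\chi(\sigma)$ for $\sigma\in\Fil^rG_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The ring $Q/(\delta)$ is a quotient of $S_l$, and is finite and flat over $\calO_k$. In it, $p$ is divisible by $\pi=\iota\varphi^n(T)$, and hence by $s$. So it is a discrete valuation ring with uniformizer $s$. In characteristic $p$ it is $\calO_l$, so $L'/k$ is always separable.

Let $c_1,\dots,c_m\in S_l$ lift a $p$-basis of its residue field. In the nonlog case, put $A_0=\calO_k[X_0,\dots,X_m]$. In the log case, write $\iota\varphi^n(T)=us^{e''}$ with $u$ a unit, and put
\[
A_0=\calO_k[X_0,\dots,X_m,W^{\pm1}]/(WX_0^{e''}-\pi).
\]
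Map $A_0$ to $Q$ by $X_0\mapsto s$, $X_j\mapsto c_j$ and $W\mapsto u/(1+\delta_0)$. We claim that $Q$ is formally \'etale over $A_0$ for the topology of its maximal ideal.

Let $B$ be a discrete $A_0$-algebra with a nilpotent ideal $\mathfrak a$, and let $Q\to B/\mathfrak a$ be a continuous $A_0$-homomorphism. Its restriction to $S_l$ has a unique lift $h:S_l\to B$ with $h(s)=X_0$ and $h(c_j)=X_j$. The images of the $\delta_j$ are then forced. We must take $1+\delta_j=h(\iota\varphi^nZ_j)/z_j$ when $z_j$ is a unit, and $1+\delta_0=h(u)/W$ in the log case. The two resulting maps $S\to B$ agree modulo $\mathfrak a$ and on the $Z_j$, so they are equal. This proves the claim.

Thus $Q$ is flat over $A_0$ \cite[$0_{\mathrm{IV}}$, 19.7.1]{EGA} and unramified, and its residue field is finite over $\kappa$. It is therefore the completed local ring of an \'etale $A_0$-scheme. Since $X_0$ maps to a uniformizer of $L'$, it is a presentation.

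(b) Pull back the function of Theorem~\ref{T:saito}(b) along a lift $A\to Q$. Each $f_i$ becomes a $Q$-linear combination of the $\delta_j$. Each element of $Q$ is congruent to a constant on the connected affinoid $X^{r,\circ}(Q)$, because its reduction is algebraic over $\kappa$. We obtain
\[
t^p-t\equiv\sum y_j'\delta_j,\qquad \sum y'_j\,d\delta_j=-\ch\chi .
\]
By the proof of (a), $\Omega_Q=\Omega_k\oplus\Omega'$. Here $\Omega'$ is spanned by the $dX_j$, with $\dlog X_0$ in place of $dX_0$ in the log case. We have
\[
d\delta_j=\dlog(\iota\varphi^nZ_j)-\dlog z_j .
\]
The first term on the right lies in $\Omega'$. Indeed, it vanishes if $n\ge1$, since $\iota\varphi^nZ_j$ is then a $p$-th power. In characteristic $p$ it comes from $\Omega_l$, whose image is $\Omega'$. Projecting to $\Omega_k$ gives $y'_j=y_j$ in $\gr^{-r}C$.
\end{proof}

\begin{remark}\label{R:flat}
For the field $\kf$ we have $X^r(Q)=Y_\flat(r)$. By Theorem~\ref{T:saito}(a), the stabilizer of $Y_\flat^\circ(r)$ in $G$ is $\Fil^rG$.
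\end{remark}

\subsection{Artin--Schreier equations}

Fix $r$ and put $H=\Fil^rG$. A multi-index $\alpha$ is \emph{primitive} if not all of its entries are divisible by $p$. Let $\varepsilon_j$ be the $j$-th unit vector.

\begin{lemma}\label{L:AS}
Let $Y\to\mathbb D_x(r)$ be a connected finite \'etale Galois cover. Let $t\in\calO(Y)$ and $P\in\calO(\mathbb D_x(r))$ satisfy $v(pt^p)>0$ and $t^p-t\equiv P$.
\begin{itemize}
\item[\emph{(a)}] There is $t_0\equiv t$ with $t_0^p-t_0=P$.
\item[\emph{(b)}] Suppose that $P$ is a polynomial with only primitive exponents, and that the values of $t$ on the fiber over the origin are all congruent. Then $P\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
The substitution $X=t+\xi$ turns $X^p-X-P$ into a monic polynomial congruent to $\xi^p-\xi$. By Hensel's lemma, $X^p-X-P$ has roots $t_c\equiv t+c$ for $c\in\Fp$. This proves (a).

Since $\calO(Y)$ is a domain, the Galois group permutes the $t_c$. In (b), evaluation on the fiber over the origin shows that it fixes $t_0$. So $t_0\in\calO(\mathbb D_x(r))$. Rescale the polydisc to radius $1$. If $v(P)<0$, the leading part of $P$ is that of $t_0^p$, so its exponents are not primitive. If $v(P)=0$, then $\bar P=\bar t_0^{\,p}-\bar t_0$ is nonconstant, and its terms of highest degree are not primitive. Both cases are excluded.
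\end{proof}

\begin{lemma}\label{L:split}
Near the boundary, the cover $Y_x(r)/H\to\mathbb D_x(r)$ is split. Moreover, for $h\in R_l^H$ there is $N$ such that, near the boundary, $v((D_\alpha h)(x))+r|\alpha|>0$ for all $|\alpha|\ge N$.
\end{lemma}

\begin{proof}
Let $w\in R_l^H$ lift an integral generator $\bar w$ of the field $l^H$ over $\kf$, and let $P\in R[X]$ be its minimal polynomial. Near the boundary, $Y_x(r)/H$ is defined by the equation $(\tau_xP)(X)=0$, whose coefficients have nonnegative valuation. Put $c=v(\bar P'(\bar w))$.

At $\flat$ the cover is split, by Remark~\ref{R:flat}. So the Taylor series of $\bar w$ converges on $\mathbb D_\flat(r)$ to a root of $\tau_\flat P$. Its values are images of $\bar w$ under isometric embeddings. Put $w_n=\sum_{|\alpha|<n}D_\alpha(w)\delta^\alpha$. For some $n$, which we fix, we thus have at $x=\flat$
\[
v(w_n)\ge0,\qquad v\big((\tau_xP)(w_n)\big)>2c,\qquad v\big((\tau_xP')(w_n)-P'(w)(x)\big)>c
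\]
on $\mathbb D_x(r)$.

Each of these inequalities is a condition on the coefficients of a fixed series in $R_l\llbracket\delta\rrbracket$. Choose $r''\in(r_0,r)$. The three series are bounded on $\mathbb D_x(r'')$, by Lemma~\ref{L:values}. By Cauchy's estimates, their terms of large degree satisfy the inequalities on $\mathbb D_x(r)$ uniformly in $x$. Lemma~\ref{L:values} applies to the finitely many other terms. So the inequalities hold near the boundary, where also $v(P'(w)(x))=c$. Newton's method gives a root of $\tau_xP$ in $\calO(\mathbb D_x(r))$. A torsor with a section is split.

By left continuity, $H=\Fil^{r'}G$ for some $r'\in(r_0,r)$. By the first assertion for $r'$, the Taylor series of $h$ converges and is bounded on $\mathbb D_x(r')$. Cauchy's estimates give the second assertion.
\end{proof}

\begin{construction}\label{C:a}
Let $\chi:H\to\Fp$ be any homomorphism. By Hilbert's Theorem~90, there is $g\in l$ with $\sigma g-g=\chi(\sigma)$ for $\sigma\in H$. Put $f=g^p-g\in l^H$. Choose lifts $\tilde g\in R_l$ and $\tilde f\in R_l^H$, and take $N$ for $\tilde f$ as in Lemma~\ref{L:split}. For primitive $\alpha$, put
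\[
a_\alpha=\sum_{i\ge0,\ p^i|\alpha|<N}(D_{p^i\alpha}f)^{1/p^i}\in l^\perf .
\]
Only finitely many $a_\alpha$ are nonzero. There is $q\in l^\perf[\delta]$ without constant term such that
\begin{equation}\label{E:normal}
\sum_{0<|\alpha|<N}D_\alpha(f)\delta^\alpha=q^p-q+\sum_{\alpha\text{ primitive}}a_\alpha\delta^\alpha .
\end{equation}
\end{construction}

\begin{proposition}\label{P:key}
Near the boundary, the following statements hold.
\begin{itemize}
\item[\emph{(a)}] The Galois group of $Y_x^\circ(r)\to\mathbb D_x(r)$ is $H=\Fil^rG$.
\item[\emph{(b)}] For each $\chi:H\to\Fp$, there is a bounded function $t$ on $Y_x^\circ(r)$ such that
\[
t^p-t\equiv\sum_\alpha a_\alpha(x)\delta^\alpha,\qquad t(x\circ\sigma)\equiv\chi(\sigma)\quad(\sigma\in H).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $H_x$ be the Galois group in question. By Lemma~\ref{L:split}, we have $H_x\subset H$, and the function $\tilde f$ on $Y_x^\circ(r)$ is the sum of its Taylor series. Let $q_x$ be obtained by evaluating the coefficients of $q$ at $x$, and put
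\[
t=\tilde g-\tilde g(x)-q_x .
\]
This function is bounded. We have $\tilde g^p-\tilde g\approx\tilde f$, and $\sigma\tilde g\approx\tilde g+\chi(\sigma)$ for $\sigma\in H$. By Notation~\ref{N:perf}, the identity \eqref{E:normal} holds at $x$ up to $\approx$. Hence $t$ satisfies (b), with $H_x$ in place of $H$. There are finitely many $\chi$, so one bound on the radius serves for all of them.

Suppose that $H_x\ne H$. Since $H$ is a $p$-group, some $\chi\ne0$ vanishes on $H_x$. Lemma~\ref{L:AS}(b) gives $\sum a_\alpha(x)\delta^\alpha\equiv0$. Each nonzero $a_\alpha$ has the same valuation as $a_\alpha(x)$, so the same congruence holds at $\flat$. Thus $t^p-t\equiv0$ on the connected space $Y^\circ_\flat(r)$, and $t$ is congruent to a constant there. But $H_\flat=H$ by Remark~\ref{R:flat}, so this forces $\chi=0$, a contradiction.
\end{proof}

\begin{proposition}\label{P:formula}
Suppose that $\chi$ vanishes on $\Fil^{r+}G$. Then $v(a_\alpha)>-r|\alpha|$ for $|\alpha|>1$, we have $v(a_{\varepsilon_j})\ge-r$, and
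\[
\ch_\kf\chi=\sum_{j\in J^+}a_{\varepsilon_j}\dlog Z_j .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{L:thickening}(b) over $\kf$, taking for $L$ the fixed field of $\Fil^{r+}G$. Subtract from the resulting function on $Y_\flat^\circ(r)$ the function of Proposition~\ref{P:key}(b), and apply Lemma~\ref{L:AS}(b).
\end{proof}

The same formula makes sense on the whole ramification subgroup. For a related refinement for abelian characters, see \cite{KLS}.

\begin{corollary}\label{C:thick}
For $\chi\in\Hom(\Fil^rG_\kf,\Fp)$, choose $f$ as in Construction~\ref{C:a}. The rule
\[
\chi\longmapsto\sum_{j\in J^+}\sum_{i\ge0}(D_{p^i\varepsilon_j}f)^{1/p^i}\dlog Z_j\ \in\ \bigoplus_{j\in J^+}\big(C^\flat/\{v>-r\}\big)\dlog Z_j
\]
defines an injective homomorphism. If $\chi\ne0$ and $b\ge r$ is the largest index with $\chi|_{\Fil^b}\ne0$, the leading term of the image is $\ch(\chi|_{\Fil^b})$.
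\end{corollary}

\begin{proof}
The sums are finite by Lemma~\ref{L:split}. Another choice of $g$ changes $f$ by $h^p-h$, with $h$ fixed by $\Fil^rG_\kf$. The sum for $h^p-h$ telescopes to zero, because $D_{\varepsilon_j}(h^p)=0$ and $D_{p\alpha}(h^p)=(D_\alpha h)^p$. So the rule is well defined, and it is additive. The same $g$ serves for $\chi|_{\Fil^b}$. Proposition~\ref{P:formula} therefore gives the leading term, which is nonzero.
\end{proof}

\section{Comparison with Saito's definition}\label{S:3}

We now apply Proposition~\ref{P:key}, first at the Gauss points and then at the points given by the Kummer tower of $k$.

\subsection{Dwork isocrystals}\label{S:dwork}

Dwork's series $\exp(\bbpi(X-X^p))$ converges on a disc of radius greater than $1$ and has no zero there. Its value at the Teichm\"uller lift of $c\in\Fp$ is $\zeta^c$ \cite[\S4]{dwork}.

\begin{theorem}\label{T:equal}
Let $J$ be arbitrary, and let $\rho$ be a representation of $G_\kf$ with pure break $b$. Then
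\[
\Theta(\calE_\rho)=\{\ch_\kf\chi\mid\chi\in\Xi(\rho)\}.
\]
\end{theorem}

\begin{proof}
By Notation~\ref{N:J0}, we may assume that $J$ is finite. Let $G=\Gal(l/\kf)$ be the image of $\rho$ and put $H=\Fil^bG$. Choose $r'\in(r_0,b)$ with $\Fil^{r'}G=H$, and form the $a_\alpha$ at the index $r'$ for each $\chi\in\Xi(\rho)$. They also serve at the index $b$. By Proposition~\ref{P:formula}, the elements $y_j=a_{\varepsilon_j}$ represent the coefficients of $\ch\chi$. By the same proposition, we can choose $r\in[r',b)$ with $v(a_\alpha)>-r|\alpha|$ for all $|\alpha|>1$ and all $\chi$.

Let $x$ be a point over the Gauss point of radius $\eta$, so that $C_x$ is the completed algebraic closure of $F_\eta$. For $\eta$ near $1$, Proposition~\ref{P:key} and Lemma~\ref{L:AS}(a) give a bounded function $t_0$ on $Y_x^\circ(r)$ with
\[
t_0^p-t_0=\sum y_j(x)\delta_j .
\]
Its value at $x\circ\sigma$ is the Teichm\"uller lift of $\chi(\sigma)$, for $\sigma\in H$.

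Boundedness means that $|t_0|\le\eta^{-c}$ for a constant $c$. So for $\eta$ near $1$ we may substitute $t_0$ into Dwork's series. We obtain a unit $U_\chi$ with
\[
dU_\chi/U_\chi=-\bbpi\sum y_j(x)\,d\delta_j,\qquad \sigma U_\chi=\zeta^{\chi(\sigma)}U_\chi\quad(\sigma\in H).
\]
The second equality holds because $\sigma U_\chi/U_\chi$ is constant by the first, and can be evaluated at $x$.

The pullback of $\calE_\rho$ to $\mathbb D_x(r)$ is $(\calO(Y^\circ_x(r))\otimes_FV)^H$. Let $(\mathbf v_\chi)_{\chi\in\Xi(\rho)}$ be a basis of $V$ consisting of eigenvectors for $H$. Then the elements $\mathbf e_\chi=U_\chi^{-1}\otimes\mathbf v_\chi$ form a basis of the pullback, and
\[
\nabla\mathbf e_\chi=\mathbf e_\chi\otimes\bbpi\sum y_j(x)\,d\delta_j .
\]

The Taylor map extends to finite tamely ramified extensions of $F_\eta$ \cite[Lemma~1.2.10]{xiao}. So the decomposition of Definition~\ref{D:xiao} also pulls back to $\mathbb D_x(r)$. By the Krull--Schmidt theorem, the rank one modules spanned by the $\mathbf e_\chi$ are distributed, up to isomorphism, among the pullbacks of the summands $M$.

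Let $\mathbf e_\chi$ belong to $M$. On the $j$-th axis, $\tau_x$ is the $\partial_j$-Taylor series in $\Delta=Z_j\delta_j$, and $\partial_\Delta\mathbf e_\chi=\bbpi y_j(x)Z_j^{-1}\mathbf e_\chi$. Apply Remark~\ref{R:radii} with $\lambda=|Z_j|\eta^r$. It shows that $R_j/|Z_j|=\eta^b$ exactly when $v(y_j)=-b$, and that $\theta_j$ is then the leading term of $\bbpi y_j(x)/Z_j$. So the form contributed by $M$ is $\sum y_j\dlog Z_j=\ch\chi$.
\end{proof}

\begin{remark}
The homomorphisms of \cite[Theorems~2.3.7 and~2.3.13]{xiao} are constructed from the multisets $\Theta(\calE_\rho)$. Thus Theorem~\ref{T:equal} is the comparison of \cite[Theorem~3.4.1]{xiao} without Hypothesis (Geom), together with its nonlog counterpart.
\end{remark}

\subsection{The Kummer tower}\label{S:tower}

In this subsection and the next, $k$ has characteristic $0$.

\begin{construction}\label{C:tower}
Choose compatible $p^n$-th roots $z_{j,n}\in C$ of the $z_j$. Put $k_n=k(z_{j,n};j\in J^+)$ and $k_\infty=\bigcup k_n$. The ring $S$ is obtained from $\varphi^n(S)$ by adjoining $p^n$-th roots of the $\varphi^n(Z_j)$. So there is a unique $x_n:S\to\calO_{k_n}$ with $x_n\varphi^n=x_0$ and $x_n(Z_j)=z_{j,n}$. We have $x_{n+1}\varphi=x_n$.

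By Lemma~\ref{L:thickening}(a) for $l=\kf$, the map $x_n$ identifies $S\otimes_{\varphi^n,S}\calO_k$ with $\calO_{k_n}$. In particular,
\[
\calO_{k_n}/\pi=\kappa\llbracket T\rrbracket/T^{p^n},
\]
and the transition maps are the Frobenius maps. Hence the completion of $k_\infty$ is perfectoid, and its tilt is the completed perfection of $\kf$. By \cite[\S3]{scholze}, we may identify $C^\flat$ with the tilt of $C$, and
\[
G_\kf=G_{k_\infty}\subset G_k .
\]
The map $h\mapsto h^\sharp$ identifies $\gr\,C^\flat$ with $\gr\,C$. The description of $\calO_{k_n}/\pi$, and hence these identifications, are equally valid for infinite $J$.

The point $x_n$ has radius $|\pi|^{1/p^n}$, and $v_{x_n}=p^nv$. We use $\approx$ along the sequence $(x_n)$. For $h\in C^\flat$, put $h^{(n)}=(h^{1/p^n})^\sharp$. This map is multiplicative, $G_{k_\infty}$-equivariant, and additive up to $\approx$. For $h\in S$, the elements $h(x_n)$ and $\bar h^{(n)}$ agree modulo $\pi$. Therefore $h(x_n)\approx\bar h^{(n)}$ for all $h\in R=S[1/T]+pR$.
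\end{construction}

\begin{lemma}\label{L:fiber}
Let $L/k$ be finite Galois, and let $l/\kf$ correspond to $Lk_\infty/k_\infty$. For large $n$, one can extend $x_n$ to a point of $S_l$ in such a way that:
\begin{itemize}
\item[\emph{(a)}] $h(x_n)\approx h^{(n)}$ for all $h\in l^\perf$;
\item[\emph{(b)}] $\sigma\circ x_n=x_n\circ\sigma$ for all $\sigma\in G_{k_\infty}$;
\item[\emph{(c)}] $x_n$ identifies the field $L'$ of Lemma~\ref{L:thickening} with $Lk_n$, and $\Gal(Lk_n/k_n)=\Gal(l/\kf)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w\in S_l$ lift a generator $\bar w$ of the field $l$ over $\kf$, and let $P\in S[X]$ be its minimal polynomial. Then $(x_nP)(\bar w^{(n)})\approx0$, while $v_{x_n}((x_nP')(\bar w^{(n)}))$ is eventually constant. By Hensel's lemma, $x_nP$ has a root $w_n\approx\bar w^{(n)}$. Two such sequences of roots agree for large $n$. Since $R_l^\eta=R^\eta[X]/(P)$ for $\eta$ near $1$, the root $w_n$ defines an extension of $x_n$ satisfying (a).

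For $\sigma\in G_{k_\infty}$, both $\sigma(w_n)$ and $(\sigma w)(x_n)$ are roots of $x_nP$. Both are $\approx(\sigma\bar w)^{(n)}$, uniformly in $\sigma$. This proves (b).

Similarly, $x_{n+1}\circ\varphi$ extends $x_n|_S$ and sends $w$ to a root which is $\approx(\bar w^p)^{(n+1)}=\bar w^{(n)}$. This root must be $w_n$. Hence the fields $M_n=k_n(w_n)$ increase for $n\ge n_0$, say. By (b), we have $M_nk_\infty=Lk_\infty$, which has degree $\deg P$ over $k_\infty$. Comparing degrees gives $[M_n:k_n]=\deg P$ and $M_n=M_{n_0}k_n$. Since $M_{n_0}k_\infty=Lk_\infty$, we get $M_n=Lk_n$ for large $n$. The image of $L'$ is $M_n$, so this proves (c).
\end{proof}

\subsection{Refined conductors and tilting}\label{S:tilting}

\begin{definition}\label{D:psi}
Put $\psi(r)=\max_{a\ge0}p^a(r-ae)$, where $a$ runs through the integers. This is an increasing bijection of $\QQ_{>r_0}$. For $y\in\gr^{-r}C$, put
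\[
\Psi(y)=\sum_{a\ge0}(p^ay)^{p^a}\ \in\ \gr^{-\psi(r)}C=\gr^{-\psi(r)}C^\flat .
\]
Extend $\Psi$ to forms by $\Psi(\sum y_j\dlog z_j)=\sum\Psi(y_j)\dlog Z_j$.

Only the $a$ attaining the maximum contribute to $\Psi$. We call $r$ \emph{critical} if $r=e(a+\frac1{p-1})$ for an integer $a\ge1$. Then $a-1$ and $a$ contribute, and the kernel of $\Psi$ on $\gr^{-r}C$ is $\Fp\cdot(p^a\bbpi)^{-1}$. For all other $r$, a single term contributes and $\Psi$ is bijective.
\end{definition}

\begin{theorem}\label{T:tilting}
Let $J$ be arbitrary.
\begin{itemize}
\item[\emph{(a)}] We have $\Fil^{\psi(r)}G_\kf\subset G_\kf\cap\Fil^rG_k$, with equality if $J$ is finite.
\item[\emph{(b)}] Let $\chi\in\Hom(\Gr^rG_k,\Fp)$, and let $\chi^\flat$ be its pullback to $\Gr^{\psi(r)}G_\kf$. Then
\[
\ch_\kf\chi^\flat=\Psi(\ch_k\chi).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Assume first that $J$ is finite. Put $b=\psi(r)$. Take $L$, $l$ and $x_n$ as in Lemma~\ref{L:fiber}, with $n$ large, and put $G=\Gal(l/\kf)$. Let $Q$ be the presentation of $Lk_n$ over $k$ given by Lemma~\ref{L:thickening}. We begin by computing $X^{r,\circ}(Q)$.

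We have $Q=S_l\otimes_{\iota,S}Q_n$, where
\[
Q_n=S\otimes_{\varphi^n,S}\calO_k\llbracket\delta\rrbracket
=\calO_k\llbracket\delta\rrbracket[Z_0,\dots,Z_m]/\big(Z_j^{p^n}-z_j(1+\delta_j)\big).
\]
Over $C$, write $Z_j=z_{j,n}(1+\delta'_j)$. Then $\delta_j=(1+\delta_j')^{p^n}-1$, and the tube of $Q_n$ is the locus where these polynomials have valuation at least $r$.

Consider the disc $v(\delta_j')\ge b/p^n$. If $p^{n-a}$ exactly divides $i$, the term $\binom{p^n}{i}\delta_j'^{\,i}$ has valuation $ae+ib/p^n$ on it. This is at least $ae+b/p^a\ge r$. It equals $r$ exactly when $i=p^{n-a}$ and $a$ attains the maximum defining $\psi(r)$. Also $\binom{p^n}{p^{n-a}}$ is congruent to $p^a$ modulo $p^{a+1}$. Hence, on this disc,
\begin{equation}\label{E:power}
v(\delta_j)=r,\qquad v\Big(\delta_j-\sum_{a=0}^np^a\,\delta_j'^{\,p^{n-a}}\Big)>r .
\end{equation}

The preimage of a closed disc under a polynomial is a finite disjoint union of closed discs, each of which maps onto it. So the component of $\delta'=0$ in the tube of $Q_n$ is the polydisc $\mathbb D_{x_n}(b)$, with coordinates $\delta'$. The map from $S$ to its ring of functions is $\tau_{x_n}$. Indeed, both maps are continuous, reduce to $x_n$ at the origin, and agree on the $Z_j$. We conclude that
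\begin{equation}\label{E:tube}
X^{r,\circ}(Q)=Y^\circ_{x_n}(b).
\end{equation}

(a) We describe the fiber of \eqref{E:tube} over $\delta'=0$ in two ways. By Theorem~\ref{T:saito}(a), it consists of the points $\sigma\circ x_n$ with $\sigma\in\Fil^rG_k\cap G_{k_n}$. By Proposition~\ref{P:key}(a), it consists of the points $x_n\circ\sigma$ with $\sigma\in\Fil^bG$. By Lemma~\ref{L:fiber}, the image of $\Fil^rG_k\cap G_{k_n}$ in $\Gal(L/k)$ is therefore $\Fil^bG$ for all large $n$. By compactness, the same is true of $\Fil^rG_k\cap G_{k_\infty}$. Now let $L$ vary.

(b) By (a) for the indices greater than $r$, the character $\chi^\flat$ is well defined. Choose $L$ for $\chi$ as in Theorem~\ref{T:saito}(b), and let $\ch_k\chi=\sum y_j\dlog z_j$. Lemma~\ref{L:thickening}(b) and \eqref{E:power} give a function $t_1$ on \eqref{E:tube} with
\[
t_1^p-t_1\equiv\sum_j\sum_{a=0}^np^ay_j\,\delta_j'^{\,p^{n-a}} .
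\]
Each term on the right has nonnegative valuation. After subtracting from $t_1$ a polynomial in $\delta'$ without constant term, we may thus assume that
\[
t_1^p-t_1\equiv\sum_j\sum_{a=0}^n(p^ay_j)^{p^{a-n}}\delta'_j .
\]

Let $y_j^\flat\in l^\perf$ represent the coefficients of $\ch_\kf\chi^\flat$, as in Proposition~\ref{P:formula}. That proposition, together with Proposition~\ref{P:key}(b) and Lemma~\ref{L:fiber}(a), gives a function $t_2$ on the same space with
\[
t_2^p-t_2\equiv\sum_j(y^\flat_j)^{(n)}\delta'_j .
\]
For $\sigma\in\Fil^bG$, both functions are congruent to $\chi(\sigma)$ at the point $\sigma\circ x_n=x_n\circ\sigma$. Lemma~\ref{L:AS}(b), applied to $t_1-t_2$, shows that the two linear forms are congruent. Raising their coefficients to the power $p^n$ gives $(y_j^\flat)^\sharp=\sum_a(p^ay_j)^{p^a}$ in $\gr^{-b}C$. This is (b).

Finally, let $J$ be arbitrary. The fields $k$ and $k(J_0)$ have the same completed Kummer tower, and $k(J_0)^\flat=\kf(J_0)$. By the finite case,
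\[
\Fil^{\psi(r)}G_{\kf(J_0)}\subset\Fil^rG_{k(J_0)}\subset\Fil^rG_k .
\]
By Notation~\ref{N:J0}, the union of the groups on the left is dense in $\Fil^{\psi(r)}G_\kf$. This gives (a). By the finite case and Theorem~\ref{T:saito}(c), the two sides of (b) have the same coefficients at the indices in $J_0^+$, for every $J_0$. So they are equal.
\end{proof}

\subsection{Comparison}\label{S:comparison}

We now allow $k$ to have any characteristic and $J$ to be infinite. For a representation $\rho$ of $G_k$, we write $\calE_\rho$ for the differential module of $\rho|_{G_\kf}$. In characteristic $p$, the maps $\psi$ and $\Psi$ are the identity and no $r$ is critical.

At a critical break, $\calE_\rho$ can lose information. For instance, if $\zeta\in k$, the Kummer character of $z_j$ is trivial on $G_\kf$. Generic coordinates remove this defect.

\begin{construction}
Let $\tilde k$ be the completion of $k(w_j;j\in J^+)$ for the Gauss norm. Give it the uniformizer $\pi(1+w_0)$, and the lifted $p$-basis consisting of the $z_j(1+w_j)$ for $j\in J$ and the $w_j$ for $j\in J^+$. Let $\widetilde\calE_\rho$ be the differential module of the pullback of $\rho$ along $G_{\tilde k^\flat}\subset G_{\tilde k}\to G_k$. The functor $\rho\mapsto\widetilde\calE_\rho$ respects tensor products. Let $\widetilde\Psi$ be the restriction to $\Omega_k\otimes\gr^{-r}C$ of the map $\Psi$ for $\tilde k$.
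\end{construction}

\begin{theorem}\label{T:main}
Let $k$ be a complete discrete valuation field of residue characteristic $p>0$. In the log or the nonlog case, let $\rho$ be a representation of $G_k$ with pure break $r>r_0$.
\begin{itemize}
\item[\emph{(a)}] All breaks of $\calE_\rho$ are at most $\psi(r)$. The refined conductors of its summand of break $\psi(r)$ are the nonzero members of the multiset $\{\Psi(\ch_k\chi)\mid\chi\in\Xi(\rho)\}$. If $r$ is not critical, this summand is all of $\calE_\rho$.
\item[\emph{(b)}] For every $r$, the map $\widetilde\Psi$ is injective, the module $\widetilde\calE_\rho$ has pure break $\psi(r)$, and
\[
\Theta(\widetilde\calE_\rho)=\{\widetilde\Psi(\ch_k\chi)\mid\chi\in\Xi(\rho)\}.
\]
\item[\emph{(c)}] For every $r$, the homomorphism $\Fil^{\psi(r)}G_{\tilde k^\flat}\to\Fil^rG_k$ is surjective.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{T:tilting}(a), the group $\Fil^{\psi(r)+}G_\kf$ acts trivially, and $\Fil^{\psi(r)}G_\kf$ acts through the characters $\zeta^{\chi^\flat}$ for $\chi\in\Xi(\rho)$. By Theorem~\ref{T:tilting}(b), we have $\chi^\flat\ne0$ if and only if $\Psi(\ch_k\chi)\ne0$. Apply Theorem~\ref{T:equal} to the summand on which these characters are nontrivial.

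(b) In view of (a) for $\tilde k$ and Theorem~\ref{T:saito}(c), it suffices to prove that $\widetilde\Psi$ is injective. By Definition~\ref{D:psi}, a form killed by the map $\Psi$ for $\tilde k$ has all its coefficients in $\gr\,C$.

Write a nonzero form $\sum y_j\dlog z_j\in\Omega_k\otimes\gr^{-r}C$ in the coordinates of $\tilde k$. For $j\in J$, and also for $j=0$ in the log case, the coefficient of $\dlog w_j$ is $-y_jw_j/(1+w_j)$. This does not lie in $\gr\,C$ if $y_j\ne0$. It remains to consider the form $y_0\,d\pi$ in the nonlog case. Its only nonzero coefficient is $y_0/(1+w_0)$, which does not lie in $\gr\,C$ either.

(c) This follows from Theorem~\ref{T:tilting} for $\tilde k$, the injectivity of $\widetilde\Psi\circ\ch_k$, and Lemma~\ref{L:onto}.
\end{proof}

\begin{remark}
If $J$ is finite, then (c) and Corollary~\ref{C:thick} embed the whole group $\Hom(\Fil^rG_k,\Fp)$ in a group of differential forms, in either characteristic. This embedding is defined in terms of the chosen coordinates, as is the module $\calE_\rho$ in mixed characteristic.
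\end{remark}

\section{Optimality of the change of breaks}\label{S:4}

In this section $k$ has characteristic $0$, and we work in the log case. We consider solvable differential modules over an annulus over any $p$-adic field with finitely many commuting derivations of rational type, as in \cite[\S1.6]{xiao}. No Frobenius structure is assumed.

\subsection{Powers of modules of rank one}

A solvable module $M$ of rank one has intrinsic radius $\eta^{b(M)}$ for $\eta$ near $1$, and its log-break $b(M)$ is a nonnegative integer \cite[Theorem~1.6.2]{xiao}. The following lemma is the differential counterpart of the classical bound on the breaks of cyclic extensions in characteristic $p$.

\begin{lemma}\label{L:power}
We have $b(M^{\otimes p})\le b(M)/p$.
\end{lemma}

\begin{proof}
The case $b(M)=0$ is clear. Otherwise put $\omega=|\bbpi|$, and choose $\eta$ with $\eta^{b(M)}=\omega^{1/p^n}$ for a large $n$. Let $\partial$ be one of the derivations, with rational parameter $u$.

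By \cite[Lemma~1.2.18(d)]{xiao}, the module $M\otimes F_\eta$ has an $n$-fold $\partial$-Frobenius antecedent $N$ with intrinsic radius at least $\omega$. Let $\partial'$ and $u'=u^{p^n}$ be the derivation and the parameter for $N$, and write $\partial'\mathbf e=g\mathbf e$ for a generator. Then $|gu'|\le1$, by \cite[Proposition~1.2.8]{xiao}. On the generic disc, $N^{\otimes p}$ has the horizontal section
\[
\exp\Big(-\sum_{i\ge1}\frac pi\cdot\frac{\partial'^{\,i-1}g}{(i-1)!}\Delta^i\Big)\,\mathbf e^{\otimes p}.
\]
The $i$-th term of the sum has norm at most $|p/i|\,|\Delta/u'|^i$. If $|\Delta/u'|<\omega^{1/p}$, this is less than $\omega$, because $p^{a-1}\ge1+(a-1)(p-1)$ for all integers $a\ge0$. So $N^{\otimes p}$ has intrinsic radius at least $\omega^{1/p}$.

By \cite[Lemma~1.2.18(a)]{xiao}, the intrinsic $\partial$-radius of $M^{\otimes p}\otimes F_\eta$ is then at least $\omega^{1/p^{n+1}}=\eta^{b(M)/p}$. This holds for every $\partial$.
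\end{proof}

\subsection{A lower bound for the breaks}

\begin{proposition}\label{P:optimal}
Suppose that a solvable module $M_\chi$ of rank one is assigned to each character $\chi:G_k\to\overline\QQ_p^\times$ of finite order. Assume that $M_{\chi^p}\cong M_\chi^{\otimes p}$ up to extension of the constants, and that $b(M_\chi)>0$ whenever $\chi$ is wildly ramified. Then there are $c>0$ and characters $\chi_i$, with positive log-breaks $r_i\to\infty$, such that
\[
b(M_{\chi_i})\ge c\,\psi(r_i).
\]
In particular, the assignment does not preserve breaks. If $k=\QQ_p$ with $p$ odd, one may take $c=1$ and $r_i=i$ for all $i\ge1$.
\end{proposition}

\begin{proof}
Let $\chi_i$ be a character of order $p^i$ of the cyclotomic $\ZZ_p$-extension of $\QQ_p$, with $\chi_{i+1}^p=\chi_i$. Its log-break over $\QQ_p$ is $i$ for odd $p$, and $i+1$ for $p=2$. Its log-break $r_i$ over $k$ is therefore at most $e(i+1)$ \cite[Proposition~3.15]{AS1}. So
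\[
\psi(r_i)\le\psi(e(i+1))=ep^i .
\]
Since $k$ is discretely valued, $\chi_i$ is wildly ramified over $k$ for all $i\ge i_0$, say. Then $b(M_{\chi_{i_0}})\ge1$, and Lemma~\ref{L:power} gives $b(M_{\chi_i})\ge p^{i-i_0}$. We may thus take $c=p^{-i_0}/e$.

By Theorem~\ref{T:main}(b), the same bound applied to the modules $\widetilde\calE_{\chi_i}$ gives $\psi(r_i)\ge p^{i-i_0}$. Hence $r_i\to\infty$. Since $\psi(r)/r\to\infty$, the assignment does not preserve breaks.

For $k=\QQ_p$ with $p$ odd, we have $i_0=1$, $r_i=i$ and $\psi(i)=p^{i-1}$.
\end{proof}

\end{document}
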